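# Acceleration Fails in General Norms: Tight Lower Bounds under Matched Smoothness and Uniform Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case oracle complexity of minimizing a function that is smooth and uniformly convex with respect to an arbitrary, known norm. Suppose the $p$-th derivative is $\nu$-Hölder with parameter $H$, the function is uniformly convex of degree $q=p+\nu$ with modulus $\sigma$, and $\kappa=H/\sigma$. We prove that reducing the optimality gap from $\Delta_0$ to $\epsilon$ takes $\Theta(\kappa^{1/(q-1)}\log(\Delta_0/\epsilon))$ oracle calls in the worst norm, even for randomized algorithms. This is the rate of the basic, unaccelerated method of order $p$. In particular, for smooth strongly convex functions the $\kappa\log(\Delta_0/\epsilon)$ rate of steepest descent is optimal, and Nesterov's $\sqrt\kappa$ is unattainable. Up to logarithmic factors, the same failure occurs for the spectral norm in polynomial dimension. On wide matrices with $r$ rows the complexity is $\sqrt{r\kappa}\log(\Delta_0/\epsilon)$, which is nearly linear in $\kappa$ when $\kappa$ is close to its smallest possible value $r$.

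## 1 Introduction

How the cost of convex minimization depends on the condition number is one of the oldest questions in oracle complexity. In Euclidean space, a smooth strongly convex function can be minimized with $O(\sqrt\kappa\log(\Delta_0/\epsilon))$ gradients [Nes83], and no method does better [NY83, Nes18]. With derivatives through order $p$ and matched degree $q=p+\nu$, the exponent of $\kappa$ becomes $2/(3q-2)$ [SJM21, CGM24]. Bai [Bai26] recently proved this exponent optimal for deterministic algorithms and left other norm geometries open.

Both assumptions make sense in every norm, and so do the basic algorithms. Steepest descent needs $O(\kappa\log(\Delta_0/\epsilon))$ gradients whatever the norm. This is one reason to use it with the norm that fits a problem, such as the spectral norm for matrix variables [CCC15, BN24]. Accelerated methods need more: a prox-function that is strongly convex and grows no faster than the squared norm. It is natural to hope that this requirement is an artifact, since a strongly convex objective might serve as its own prox-function.

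We show that it is not an artifact. Under the matched assumptions alone, no algorithm improves on the basic method, at any order.

### 1.1 Our Results

Fix an integer $p\ge1$ and $0<\nu\le1$ with $q=p+\nu\ge2$. Given a norm on a finite-dimensional space, let $\mathcal F(H,\sigma)$ consist of the $C^p$ functions such that, for all $x,y$,

$$
\|\nabla^pF(y)-\nabla^pF(x)\|\le H\|y-x\|^\nu,\qquad
F(y)\ge F(x)+\langle\nabla F(x),y-x\rangle+\frac{\sigma}{q}\|y-x\|^q .
$$

Put $\kappa=H/\sigma$. An algorithm knows the norm and all parameters, and may query any point. It *succeeds* if, for every $F\in\mathcal F(H,\sigma)$ with $F(0)-\min F\le\Delta_0$, it returns a point with gap at most $\epsilon$ with probability at least $1/2$. Our lower bounds allow each call to reveal the germ of $F$ at the query, so they cover derivative oracles of every order.

**Theorem 1.1 (General norms).** *There are $c,K>0$, depending only on $p,\nu$, such that the following hold for $\kappa\ge K$ and $0<\epsilon\le c\Delta_0$.*

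**(a) Lower bound.** *There is a finite-dimensional normed space in which every successful randomized algorithm needs at least $c\,\kappa^{1/(q-1)}\log(\Delta_0/\epsilon)$ oracle calls.*

**(b) Upper bound.** *In every finite-dimensional normed space, a deterministic algorithm succeeds with $K\kappa^{1/(q-1)}\log(\Delta_0/\epsilon)$ calls to the $p$-th order oracle.*

Part (b) is the standard analysis of the regularized Taylor step. Part (a) is our contribution. It gives $\kappa$ in place of the Euclidean $\kappa^{1/2}$ for Lipschitz gradients, and $\kappa^{1/2}$ in place of $\kappa^{2/7}$ for Lipschitz Hessians.

The construction also measures the price of each departure from Euclidean geometry. Call a norm *$\beta$-Euclidean* if some Hilbert norm satisfies $|x|\le\|x\|\le\beta|x|$.

**Corollary 1.2 (Distance to Euclidean space).** *Let $p=\nu=1$, $\beta\ge3$, $\kappa\ge K$ and $\epsilon\le c\Delta_0$. The worst-case complexity over $\beta$-Euclidean norms is $\Theta\big(\min\{\beta\sqrt\kappa,\kappa\}\log(\Delta_0/\epsilon)\big)$.*

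The space in Theorem 1.1 depends on $\kappa$ and $\Delta_0/\epsilon$, and its dimension is very large. Our second theorem concerns a standard norm in polynomial dimension.

**Theorem 1.3 (Spectral norm).** *Let $p=\nu=1$. Equip $\mathbb R^{r\times d}$ with the spectral norm, the largest Euclidean row norm, or any norm between the two. There are absolute constants $c,K>0$ such that the following hold for $\kappa\ge Kr\log^7(2r)$ and $0<\epsilon\le\Delta_0/2$.*

**(a) Wide matrices.** *If $d\ge\kappa^{12}\log(\Delta_0/\epsilon)$, every successful randomized algorithm needs at least*

$$
c\,\frac{\sqrt{r\kappa}}{\log^{9/2}\kappa}\,\log\frac{\Delta_0}{\epsilon}
$$

*calls. For every $d$, $K\sqrt{r\kappa}\log(\Delta_0/\epsilon)$ gradient calls suffice.*

**(b) Square matrices.** *If $d=r\ge K$, every successful deterministic algorithm needs at least $c\,\frac{r}{\log r}\log(\Delta_0/\epsilon)$ calls.*

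For $\kappa\asymp r\log^7r$, both lower bounds are $\Omega(\kappa\log(\Delta_0/\epsilon)/\log^8\kappa)$. The restriction on $\kappa$ is nearly necessary, because the class is empty when $\kappa<r\le d$ (Appendix A).

### 1.2 Motivation

**Known Regularizers.** The usual way to make a hard function strongly convex is to add a fixed regularizer. This cannot work here. If the strongly convex term is known to the algorithm, square-root dependence on $\kappa$ is attainable in every norm, up to logarithms [DG24]. The source of strong convexity must itself be hidden.

**Sign Symmetry.** Consider the quadratic chain $m\sum_i(z_i-z_{i+1})^2+m^{-1}\sum_iz_i^2$. It costs about $m$ calls per constant-factor reduction of the gap, so we would like its condition number to be $O(m)$. On $m$ consecutive coordinates, a constant vector has energy of order $1$ and an alternating vector has energy of order $m^2$. Hiding the chain by a rotation allows the signs of its directions to be flipped. The same vector is then constant for one instance and alternating for another, which forces $\kappa\gtrsim m^2$ in any norm that serves both. We must either remove this symmetry or give up the quadratic chain.

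### 1.3 Techniques and Proof Strategy

**A Chain on a Tree.** For Theorem 1.1 we remove the symmetry. The coordinates are the vertices of a tree, and the chain runs along a hidden branch. Two branches agree until they separate and share nothing afterwards, so their energies differ by a factor of only $O(m)$ when $q=2$. The $q$-power version is a single chain with geometrically decaying minimizer. Bai [Bai26, Appendix A] showed that such a chain loses a dimension factor in the Euclidean norm. In our norm it gives the optimal bound.

**Curvature behind a Moving Cut.** The spectral norm is sign-symmetric, so for Theorem 1.3 we give up the quadratic chain. Links of unit weight at all dyadic distances give strong convexity in $\ell_\infty$, but the long links reveal distant coordinates. We therefore use them only up to a cut, which is selected by a concave maximization. A reward for total variation pushes the cut past every large coordinate, while a small price stops it at the first unrevealed one. An entropy term weighted by interval length makes the result smooth.

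## 2 Related Work

**Upper Bounds.** Restarted methods for uniformly convex problems in non-Euclidean spaces go back to [NN85]; see also [JN14]. High-order methods in $\ell_p$ norms are developed in [SJM21, CGM24]. Their accelerated rates depend on a suitable prox-function. Doikov and Nesterov [DN21] obtain the exponent $1/(q-1)$ for regularized Newton steps. It is suboptimal in Euclidean space, and Theorem 1.1 shows that it is optimal over all norms.

**Lower Bounds.** Euclidean lower bounds under uniform convexity appear in [BB25] for $q\ne p+\nu$ and in [Bai26] for $q=p+\nu$. For merely convex objectives, acceleration fails on $\ell_\infty$ and spectral-norm balls [GN15], with a high-order version for $\ell_\infty$ in [CGM24]. It also fails under relative smoothness [DTdB22, AO26]. These results do not provide instances that are well conditioned with respect to a norm. To our knowledge, no lower bound with an exponent of $\kappa$ above $1/2$ was known for smooth strongly convex functions in any norm.

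| Setting | Calls divided by $\log(\Delta_0/\epsilon)$ | Lower bound |
|---|---|---|
| Euclidean, $q=2$ | $\sqrt\kappa$ | [NY83, Nes18] |
| Euclidean, $q>2$ | $\kappa^{2/(3q-2)}$ | [Bai26] |
| Worst norm, $q\ge2$ | $\kappa^{1/(q-1)}$ | **Theorem 1.1** |
| Worst $\beta$-Euclidean norm, $q=2$ | $\min\{\beta\sqrt\kappa,\kappa\}$ | **Corollary 1.2** |
| Spectral norm, wide matrices, $q=2$ | $\sqrt{r\kappa}$, up to $\operatorname{polylog}\kappa$ | **Theorem 1.3** |

**Borrowed Tools.** Lemma 4.1 is the robust zero-chain argument of [WS16, CDHS20]. Our tree norm resembles that of James [Jam74]. Section 5 uses the max-type hard function and nested phases of [NY83], entropic smoothing [Nes05], a fractional form of truncated variation [Łoc11], and the Rademacher–Menshov dyadic decomposition. Recentering with the smooth maximum of [Aza13] follows [Bai26].

## 3 Notations

The letters $c,C$ denote positive constants that depend only on $p,\nu$ and may change between occurrences. Multilinear forms carry the induced operator norm. We write $[B]=\{1,\dots,B\}$, $i\wedge j=\min\{i,j\}$, $\|\cdot\|_F$ for the Frobenius norm, and $D_F(y,x)=F(y)-F(x)-\langle\nabla F(x),y-x\rangle$.

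Dots denote derivatives in $t$ along a line $x+th$. If $\nabla F$ is Lipschitz, then $\ddot F$ exists for almost every $t$ on each line, and inequalities involving it are meant there. For $q=2$, membership in $\mathcal F(H,\sigma)$ is equivalent to $\sigma\|h\|^2\le\ddot F\le H\|h\|^2$ on all lines. It implies $\dot F^2\le2H(F-\min F)\|h\|^2$ [Nes18, Sec. 2.1]. For every $q$, integration shows that $\langle\nabla F(x+h)-\nabla F(x),h\rangle\ge\sigma\|h\|^q$ implies uniform convexity with modulus $\sigma$.

Replacing $F(x)$ by $aF(x/b)$ multiplies both class parameters by $ab^{-q}$ and all gaps by $a$. To prove a lower bound, it therefore suffices to give a family in $\mathcal F(H',\sigma')$ with $H'/\sigma'\le\kappa$, with initial gaps at most some $\Delta'$, on which the output has gap greater than $(\epsilon/\Delta_0)\Delta'$.

## 4 Lower Bound for General Norms

### 4.1 Hidden Labels

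Both constructions reveal one hidden label per oracle call.

**Lemma 4.1 (One label per call).** *Let $\omega$ be uniform on $[B]^N$ and let $F_\omega$ be a family of functions. Suppose that for each $t\in[N]$ there are functions $F_{\omega,t}$, determined by $\omega_1,\dots,\omega_t$, and events $\mathcal L_t(x)\subseteq[B]^N$ such that, for every $x$:*

**(a)** $\Pr[\omega\notin\mathcal L_t(x)\mid\omega_1,\dots,\omega_{t-1}]\le1/(4N)$;

**(b)** *if $\omega\in\mathcal L_t(x)$, then $F_\omega=F_{\omega,t}$ near $x$.*

*Then for every randomized algorithm making at most $T\le N-1$ calls, there is an $\omega$ such that its output $\hat x$ on $F_\omega$ satisfies $\omega\in\mathcal L_{T+1}(\hat x)$ with probability at least $3/4$.*

*Proof.* Fix the random seed, pad the run to $T$ calls, and regard the output as point number $T+1$. Consider the auxiliary run in which call $t$ is answered using $F_{\omega,t}$, extending the algorithm arbitrarily where it is undefined. Its $t$-th point $x_t$ depends only on $\omega_1,\dots,\omega_{t-1}$. By (a), with probability at least $3/4$ we have $\omega\in\mathcal L_t(x_t)$ for all $t\le T+1$. In that case (b) and induction show that the true run equals the auxiliary run. Averaging over the seed gives the required $\omega$. ∎

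### 4.2 Step 1: Construct the Norm

Fix integers $1\le M\le m$, $N\ge2m$ and $B\ge2$, and put

$$
\gamma=\frac1{2M},\qquad w=\frac{m^q}{M}\ge M^{q-1}\ge M .
$$

Theorem 1.1 uses $M=m$. Let $\mathcal T$ be the tree of strings over $[B]$ of length at most $N$. For $x\in\mathbb R^{\mathcal T}$ define

$$
\|x\|^q=\max_{a_0,\dots,a_k}\Big\{\sum_{i<k}|x_{a_i}-x_{a_{i+1}}|^q+|x_{a_k}|^q\Big\}+\gamma\|x\|_q^q, \tag{4.1}
$$

where the maximum runs over downward paths starting at the root. This is a norm, being a maximum of $\ell_q$ norms of injective linear images of $x$.

A string $\omega\in[B]^N$ determines the branch of its prefixes $\omega^0,\dots,\omega^N$. Write $z_i=x_{\omega^i}$ and, for $0\le i<N$,

$$
U_i=|z_i-z_{i+1}|^q,\quad S_i=|z_i|^q+|z_{i+1}|^q,\quad
O=\sum_{a\text{ off the branch}}|x_a|^q,\quad P=1+\|x\|_q^q .
$$

The next lemma shows that the energy of one branch controls the maximum over all paths.

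**Lemma 4.2 (One branch controls the norm).** *For every $\omega$ and $x$,*

$$
\|x\|^q\le C\,\mathcal E_\omega(x),\qquad
\mathcal E_\omega(x):=\gamma\|x\|_q^q+O+\sum_{i<N}\min\{wU_i,S_i\}.
$$

*Proof.* We first show $|z_t|^q\le C\mathcal E_\omega$ for every $t$. Among $M$ consecutive indices containing $t$, some $j$ has $|z_j|^q\le\|x\|_q^q/M\le2\mathcal E_\omega$. Walk from $t$ toward $j$, and stop at $j$ or just before the first link with $S_i<wU_i$. In both cases the stopping index $k$ has $|z_k|^q\le2\mathcal E_\omega$. Fewer than $M$ links were crossed, each with $wU_i\le S_i$. Hence $|z_t-z_k|^q\le M^{q-1}\sum_{\text{crossed}}U_i\le\mathcal E_\omega$, which proves the claim.

Now take a path in (4.1), and let $\omega^t$ be its last vertex on the branch. Each shared link contributes $U_i\le2^{q-1}\min\{wU_i,S_i\}$. All later vertices of the path are off the branch, so the remaining terms total at most $2^q(|z_t|^q+O)$. ∎

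### 4.3 Step 2: Place the Chain on a Branch

Put $Q_i=wU_i-\frac{1-\gamma}2S_i$ and define

$$
G_\omega(x)=\|x\|_q^q+\sum_{i<N}Q_i-bz_0
=w\sum_{i<N}U_i+\sum_{i=0}^N\gamma_i|z_i|^q+O-bz_0 ,
$$

where $\gamma_0=\gamma_N=(1+\gamma)/2$ and $\gamma_i=\gamma$ otherwise.

**Lemma 4.3 (Slow decay of the minimizer).** *There is $0<b\le2qm/M$, independent of $\omega$ and $B$, for which $G_\omega$ has a minimizer $\bar x$ supported on the branch with $e^{-i/m}\le\bar z_i\le1$. Moreover $G_\omega(\bar x)\ge-b$, and*

$$
G_\omega(x)-G_\omega(\bar x)\ge c_1\gamma\|x-\bar x\|_q^q
$$

*for some $c_1>0$ depending only on $q$.*

*Proof.* Start from $\bar z_N>0$ and $\varphi_N=0$. For $i=N,\dots,1$ set

$$
\varphi_{i-1}=\varphi_i+\gamma_i\bar z_i^{\,q-1},\qquad
\bar z_{i-1}=\bar z_i+(\varphi_{i-1}/w)^{1/(q-1)} .
$$

By homogeneity we may choose $\bar z_N$ so that $\bar z_0=1$. With $b=q(\varphi_0+\gamma_0)$, these equations say $\nabla G_\omega(\bar x)=0$.

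We claim $\varphi_{i-1}\le(m/M)\bar z_i^{\,q-1}$, or equivalently $\bar z_{i-1}\le(1+1/m)\bar z_i$. This holds for $i=N$ because $\gamma_N\le1$. If it holds for $i+1$, then $\bar z_i-\bar z_{i+1}\le\bar z_i/(m+1)$, and so

$$
\frac{\varphi_{i-1}}{\bar z_i^{\,q-1}}
\le\frac mM\Big(\frac m{m+1}\Big)^{q-1}+\frac1{2M}
\le\frac1M\Big(\frac{m^2}{m+1}+\frac12\Big)\le\frac mM .
$$

The bounds on $\bar z_i$ and $b$ follow. All terms in the second formula for $G_\omega$ except $-bz_0$ are nonnegative, so $G_\omega(\bar x)\ge-b$. Finally, $G_\omega-\gamma\|\cdot\|_q^q$ is convex and $|\cdot|^q$ is uniformly convex of degree $q$ on $\mathbb R$, which gives the growth bound. ∎

### 4.4 Step 3: Hide the Branch

One dense query to $G_\omega$ would reveal $\omega$. We therefore switch off each $Q_i$ when its two coordinates are small relative to the whole query. Fix a smooth $\Theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\eta,\delta\in(0,1)$ define

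$$
\chi_i=\Theta\Big(\eta\ln\frac{S_i}{\delta P}\Big),\qquad
F_\omega(x)=\|x\|_q^q+\sum_{i<N}\chi_iQ_i-bz_0, \tag{4.2}
$$

with $\chi_i=0$ where $S_i=0$. Put $\delta_0=\delta e^{-1/\eta}/2$, and call a vertex $a$ *light at $x$* if $|x_a|^q<\delta_0P(x)$.

**Lemma 4.4 (The hard family).** *There are $\eta,\delta$, independent of $\omega$ and $B$, such that:*

**(a) Smoothness and uniform convexity.** $F_\omega\in\mathcal F(Cw,c)$ *for the norm (4.1).*

**(b) Locality.** *If $\omega^t,\dots,\omega^N$ are light at $x$, then near $x$ the function $F_\omega$ equals the function $F_{\omega,t}$ obtained by deleting the terms $i\ge t$ in (4.2).*

**(c) Gaps.** $F_\omega(0)-\min F_\omega\le Cm/M$. *If the last $m$ vertices of the branch are light at $x$, then $F_\omega(x)-\min F_\omega\ge c(m/M)e^{-qN/m}$.*

*Proof sketch.* When $\eta$ is small, the cutoffs behave like constants in $[0,1]$. For any such constants, each link supplies curvature through $wU_i$ or through $S_i$, which is all that Lemma 4.2 needs. When $\delta$ is small, the values of $F_\omega$ are close to those of $G_\omega$. The complete proof is in Appendix B.

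### 4.5 Step 4: Choose the Parameters and Prove Theorem 1.1

At any $x$, at most $1/\delta_0$ vertices are not light. Given $\omega_1,\dots,\omega_{t-1}$, a fixed vertex of depth at least $t$ lies on the branch with probability at most $1/B$. Take $B\ge4N/\delta_0$, and let $\mathcal L_t(x)$ be the event that $\omega^t,\dots,\omega^N$ are light at $x$. Then both hypotheses of Lemma 4.1 hold.

Choose $N=\lfloor\frac m{2q}\ln(\Delta_0/\epsilon)\rfloor$, which is at least $2m$ when $\epsilon/\Delta_0$ is small. Apply Lemma 4.1 with $T=N-m$. For some $\omega$, with probability at least $3/4$, the last $m$ vertices are light at the output. By Lemma 4.4(c), the ratio of its gap to the bound on the initial gap is then at least

$$
c\,e^{-qN/m}\ge c\sqrt{\epsilon/\Delta_0}>\epsilon/\Delta_0 ,
$$

again for small $\epsilon/\Delta_0$. Thus $\Omega(m\log(\Delta_0/\epsilon))$ calls are necessary whenever $C_0m^q/M\le\kappa$, where $C_0$ is the ratio of the constants in Lemma 4.4(a).

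Taking $M=m=\lfloor(\kappa/C_0)^{1/(q-1)}\rfloor$ proves Theorem 1.1(a).

For Corollary 1.2 we have $q=2$ and $\gamma\|x\|_2^2\le\|x\|^2\le(\gamma+4)\|x\|_2^2$, so the norm is $3\sqrt M$-Euclidean. Take

$$
M=\lfloor\min\{\beta^2/9,\kappa/C_0\}\rfloor,\qquad m=\lfloor\sqrt{M\kappa/C_0}\rfloor\ge M .
$$

Then $m\asymp\min\{\beta\sqrt\kappa,\kappa\}$. Both upper bounds are proved in Appendix A. ∎

## 5 Lower Bound for the Spectral Norm

In this section $p=\nu=1$, the integer $n=2^\ell$ exceeds a sufficiently large absolute constant, and $r\le4n$. Every norm in Theorem 1.3 satisfies

$$
\|X\|\le\|X\|_F\le\sqrt r\,\|X\|. \tag{5.1}
$$

### 5.1 Step 1: Supply Curvature at One Scale

Extend $z\in\mathbb R^{n-1}$ by $z_0=z_n=0$. Call a function of $z$ a *chain* if, for each $t\in[n-1]$, it agrees on the set $\{z:|z_j|\le n^{-3}\text{ for all }j\ge t\}$ with a function of $z_1,\dots,z_t$ alone.

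Let $g(s)=s^2/2$ for $|s|\le1$ and $g(s)=|s|-1/2$ otherwise. Let $\mathcal D$ be the set of the $2n-1$ dyadic pairs $(k2^s,(k+1)2^s)$ in $\{0,\dots,n\}$. For a *cut* $u\in\{0,\dots,n\}$ define

$$
J_u(z)=\sum_{(i,j)\in\mathcal D}g(z_{j\wedge u}-z_{i\wedge u}).
$$

Let $\mu$ be a probability vector on the cuts, and write $\bar\mu_e=\sum_{u\ge e}\mu_u$. An *arc* is an ordered pair $a=(i,j)$ of distinct indices in $\{0,\dots,n\}$. It has length $|a|=|i-j|$ and increment $z(a)=z_j-z_i$. It *covers* each $e$ with $\min\{i,j\}<e\le\max\{i,j\}$. We allow arc weights $\pi_a\ge0$ subject to

$$
\sum_{a\text{ covers }e}\pi_a\le\bar\mu_e\qquad(e\in[n]). \tag{5.2}
$$

Thus arcs can be placed only behind the cut. Define

$$
\psi(t)=\int_0^t\frac{\ln(1+n^2s)}{\ln(1+n^2)}\,ds,\qquad
\lambda_k=1+\frac2\ell\sum_{1\le j<k}\frac1j\in[1,3]\quad(k\in[n]),
$$

$$
R(\mu,\pi)=\frac1n\sum_{e=1}^n\Big(3\bar\mu_e+\frac{\bar\mu_e^2}2+\psi(\mu_e)\Big)
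+\sum_a\Big(\lambda_{|a|}\pi_a+\frac{\psi(\pi_a)}{\ell|a|}\Big).
$$

Maximizing over all feasible $(\mu,\pi)$, set

$$
\Phi(z)=\max_{\mu,\pi}\Big\{\sum_u\mu_uJ_u(z)+80\ell\sum_a\pi_az(a)-R(\mu,\pi)\Big\}. \tag{5.3}
$$

**Lemma 5.1 (Curvature at one scale).** *$\Phi$ is a convex differentiable chain with the following properties.*

**(a) Size.** $0\le\Phi(z)\le C\ell^2\|z\|_2^2$, *and* $\Phi(s\mathbf 1)\le C\ell^2s^2$ *for all $s\in\mathbb R$.*

**(b) Smoothness.** $\|\nabla\Phi(z)-\nabla\Phi(z')\|_1\le Cn\ell^4\|z-z'\|_\infty$.

**(c) Curvature.** *Each $z$ has a cut $u$ such that $|z_j|\le1/8$ for $j\ge u$ and, for all $z'$,*

$$
D_\Phi(z',z)\ge\sum_{(i,j)\in\mathcal D,\ j\le u}D_g(z'_j-z'_i,\ z_j-z_i).
$$

Hardness comes from a smoothed maximum. With $\xi$ ranging over the probability vectors on $[n-1]$, let

$$
\Gamma(z)=\max_\xi\sum_j\Big(-\xi_jz_j-\frac{2j\xi_j+\psi(\xi_j)}{8n}\Big).
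$$

**Lemma 5.2 (Hardness term).** *$\Gamma$ is a convex chain whose gradient is $32n\ell$-Lipschitz from $\ell_\infty$ to $\ell_1$. It satisfies $\max_{j\in[n-1]}(-z_j)-\frac14\le\Gamma(z)\le\max_{j\in[n-1]}(-z_j)$.*

Both lemmas are proved in Appendix C.

### 5.2 Step 2: Assemble One Phase

Let $V=(v_1,\dots,v_{n-1})$ be orthonormal in $\mathbb R^d$. Let $E_j$ be the matrix whose only nonzero row is $v_j^\top$, placed in the row congruent to $j$ modulo $r$. Put $z_j=\langle E_j,X\rangle$ and $X^\perp=X-\sum_jz_jE_j$. The matrix $\sum_jz_jE_j$ has orthogonal rows, each containing at most $\lceil n/r\rceil\le5n/r$ terms. Therefore

$$
\|z\|_\infty\le\|X\|\le\sqrt{5n/r}\,\|z\|_\infty+\|X^\perp\|_F. \tag{5.4}
$$

Define

$$
f_V(X)=\frac12\|X^\perp\|_F^2+\sum_jn^{-2}g(nz_j)+\sum_{k=-\ell}^{\ell}4^k\Phi(2^{-k}z)+A\,\Gamma(z).
$$

By Lemma 5.1(a), we can choose $A=C\ell^3$ so that the first three terms total at most $A\|X\|_F^2$ everywhere and at most $A/4$ at $X^\circ=\sum_jE_j$. In particular,

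$$
|f_V(X)|\le2A\|X\|_F^2+A. \tag{5.5}
$$

To handle large queries, we join $f_V$ to a quadratic that does not depend on $V$. Fix a smooth convex $\Psi$ with $\Psi(t)=\max\{t,0\}$ for $|t|\ge1$, and let $\mathsf M_s(a,b)=a+s\Psi((b-a)/s)$. This smooth maximum is at least $\max\{a,b\}$, with equality if $|a-b|\ge s$. Along a line,

$$
\ddot{\mathsf M}_s=(1-\Psi')\ddot a+\Psi'\ddot b+\Psi''\,(\dot b-\dot a)^2/s,\qquad0\le\Psi'\le1,\quad0\le\Psi''\le C. \tag{5.6}
$$

Set

$$
W(X)=4A\|X\|_F^2-8An,\qquad F_V=\mathsf M_{An}(f_V,W).
$$

By (5.5), $F_V=f_V$ where $\|X\|_F^2\le n$, and $F_V=W$ where $\|X\|_F^2\ge5n$. For $t\in[n-1]$, call $X$ *$t$-blind* if $\|X\|_F^2>5n$ or if $|z_j|<n^{-4}$ for all $j\ge t$.

**Lemma 5.3 (One phase).**

**(a) Class.** $F_V\in\mathcal F(H_0,\sigma_0)$ *with $H_0=Cn\ell^5$ and $\sigma_0=cr/(n\ell^2)$.*

**(b) Minimizer.** *We have $F_V(0)\le0$. The value $F^*=\min F_V\le-3A/4$ does not depend on $V$. The minimizer $X_V^*$ has $\|X_V^*\|_F^2<2n$ and $z_j\ge1/2$ for all $j\in[n-1]$.*

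**(c) Blind points.** *There is a function $F_{V,t}$, determined by $v_1,\dots,v_t$, that agrees with $F_V$ near every $t$-blind point. At such a point $F_V(X)\ge-A/3$ and $\|X-X_V^*\|_F\ge1/3$.*

*Proof.* **(a)** Consider a direction $Y$ with coordinates $y_j=\langle E_j,Y\rangle$ and $y_0=y_n=0$. Lemmas 5.1(b) and 5.2, together with (5.1) and (5.4), give $\ddot f_V\le Cn\ell^5\|Y\|^2$.

For the lower bound, let $\|X\|_F^2\le5n$. For $|k|\le\ell$, let $u_k$ be the cut that Lemma 5.1(c) assigns to $2^{-k}z$, and put $u_{\ell+1}=0$. Then

$$
|z_j|\le2^k/8\qquad(j\ge u_k,\ -\ell\le k\le\ell+1),
$$

where the case $k=\ell+1$ uses $\sqrt{5n}\le n/4$. A dyadic pair with $u_{k+1}\le i<j\le u_k$ therefore has $|z_j-z_i|\le2^{k-1}$. At scale $2^k$, this increment lies strictly inside the quadratic region of $g$. Applying Lemma 5.1(c) to small steps in direction $Y$ gives

$$
\ddot f_V\ge\|Y^\perp\|_F^2+\sum_{j\ge u_{-\ell}}y_j^2
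+\sum_{k=-\ell}^{\ell}\ \sum_{\substack{(i,j)\in\mathcal D\\u_{k+1}\le i<j\le u_k}}(y_j-y_i)^2. \tag{5.7}
$$

Suppose $j<u_{-\ell}$. The points $j\wedge\max_{k'\ge k}u_{k'}$ divide $[0,j]$ into at most $2\ell+1$ nondegenerate segments, each inside some $[u_{k+1},u_k]$. Each segment splits into at most $2\ell$ dyadic intervals. Thus $y_j=y_j-y_0$ is a sum of at most $2\ell(2\ell+1)$ distinct differences appearing in (5.7). Cauchy–Schwarz gives $\|y\|_\infty^2\le C\ell^2\ddot f_V$, and (5.4) yields $\ddot f_V\ge\sigma_0\|Y\|^2$.

Next, $\ddot W=8A\|Y\|_F^2$ lies between $\sigma_0\|Y\|^2$ and $32An\|Y\|^2$. Convexity and (5.5) give $\|\nabla f_V\|_F\le CA\sqrt n$ on the ball $\|X\|_F^2\le5n$. The last term of (5.6) is therefore at most $CA\|Y\|_F^2$ there. This proves (a) on the ball, and outside it $F_V=W$.

**(b)** We have $F_V(0)=A\Gamma(0)\le0$ and $F_V(X^\circ)\le A/4-A$. The minimum does not depend on $V$, because $F_V$ is a fixed function of $z$ and $\|X^\perp\|_F$. The bounds on $X_V^*$ follow from $F_V\ge W$ and $F_V\ge A\Gamma\ge-A(z_j+1/4)$.

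**(c)** The first two terms of $f_V$ equal

$$
\frac12\|X\|_F^2+\sum_j\Big(n^{-2}g(nz_j)-\frac{z_j^2}2\Big),
$$

and the $j$-th summand vanishes when $|z_j|\le1/n$. The other terms are chains evaluated at $2^{-k}z$ with $2^{-k}\le n$. Hence, on the open set where $|z_j|<n^{-4}$ for all $j\ge t$, the function $f_V$ equals a function $f_{V,t}$ determined by $v_1,\dots,v_t$. Take $F_{V,t}=\mathsf M_{An}(f_{V,t},W)$ for $\|X\|_F^2\le5n$, and $F_{V,t}=W$ elsewhere. The remaining claims follow from (b) and the two lower bounds on $F_V$ used there. ∎

### 5.3 Step 3: Repeat at Smaller Scales

We modify $F_V$ near its minimizer so that it again looks like $W$.

**Lemma 5.4 (Recentering).** *There is $\widetilde F_V\in\mathcal F(CH_0,\sigma_0/2)$ that equals $F_V$ where $\|X-X_V^*\|_F\ge1/4$, and equals $4A\|X-X_V^*\|_F^2$ plus a constant where $\|X-X_V^*\|_F\le n^{-6}$.*

*Proof.* Let $\phi'(t)=8At$ on $[0,n^{-3}]$, let $\phi'$ decrease linearly to zero on $[n^{-3},1/4]$, and let $\phi=0$ on $[1/4,\infty)$. With $s=n^{-9}$, put

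$$
\widetilde F_V(X)=\mathsf M_s\big(F_V(X),F^*+2s\big)+\phi(\|X-X_V^*\|_F).
$$

In direction $Y$, the radial term has second derivative between $-n^{-2}\|Y\|_F^2$ and $8A\|Y\|_F^2$. Also $\sigma_0\|Y\|^2\ge2n^{-2}\|Y\|_F^2$ by (5.1).

If $F_V(X)>F^*+3s$, the smooth maximum equals $F_V$ nearby, and both curvature bounds follow. Otherwise strong convexity gives $\|X-X_V^*\|_F^2\le3n^{-7}<n^{-6}$. There the radial term alone has curvature $8A\|Y\|_F^2$, and the smooth maximum is convex. The upper bound follows from (5.6) and $\dot F_V^2\le6H_0s\|Y\|^2$.

Finally, $\|X-X_V^*\|_F\le n^{-6}$ implies $F_V(X)\le F^*+s$, so the smooth maximum is constant there. ∎

Take $L$ orthonormal systems $V_1,\dots,V_L$. They need not be orthogonal to one another. Let $\vartheta=n^{-7}$, $Z_1=0$, $Z_{k+1}=Z_k+\vartheta^{k-1}X_{V_k}^*$, and $X^{(k)}=(X-Z_k)/\vartheta^{k-1}$. Define

$$
F(X)=W(X)+\sum_{k=1}^L\vartheta^{2(k-1)}\big(\widetilde F_{V_k}-W\big)(X^{(k)}). \tag{5.8}
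$$

**Lemma 5.5 (The complete objective).**

**(a)** $F\in\mathcal F(CH_0,\sigma_0/2)$ *and* $F(0)-\min F\le n^3$.

**(b)** *If $X^{(k)}$ is $t$-blind for $V_k$, then near $X$ the later summands of (5.8) vanish, and $\widetilde F_{V_k}$ may be replaced by $F_{V_k,t}$.*

**(c)** *If $X^{(L)}$ is $t$-blind for $V_L$, then $F(X)-\min F>n^{3-14L}$.*

*Proof.* The $k$-th summand is supported in $\mathcal B_k=\{X:\|X^{(k)}\|_F^2\le5n\}$. Since $\sqrt{5n}\,\vartheta<n^{-6}$, the ball $\mathcal B_{k+1}$ lies strictly inside the quadratic region of the $k$-th copy, and hence inside $\mathcal B_k$.

By induction, $W$ plus the first $k$ summands equals $\vartheta^{2(k-1)}\widetilde F_{V_k}(X^{(k)})$ plus a constant near $\mathcal B_k$, and everywhere if $k=1$. So near each point, $F$ is one such rescaled copy plus a constant. This rescaling preserves second derivatives, which gives the class bounds. The minimizer is $Z_{L+1}\in\mathcal B_1$, so the initial gap is at most $CH_0n\le n^3$.

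For (b) and (c), Lemma 5.3(c) puts a blind point at distance at least $1/3$ from $X_{V_k}^*$. It is therefore outside the modified region and outside all later supports. When $k=L$, strong convexity bounds its gap below by $\frac12n^{-2}(\vartheta^{L-1}/3)^2>n^{3-14L}$. ∎

### 5.4 Step 4: Choose the Parameters and Prove Theorem 1.3

The functions above have condition number at most $C_1n^2\ell^7/r$ for an absolute constant $C_1\ge1$. Put $L=\lfloor\ln(\Delta_0/\epsilon)/(14\ln n)\rfloor$.

If $L\ge1$, we use (5.8). By Lemma 5.5, an output that is blind in the last phase fails. If $L=0$, we instead use the single phase $F_V$ and set $L=1$. By Lemma 5.3, its initial gap is at most $|F^*|$, and a blind output has gap at least $|F^*|-A/3\ge\frac59|F^*|$. Such an output again fails.

In both cases $N:=L(n-1)\ge c\,n\log(\Delta_0/\epsilon)/\log n$. It remains to keep the output blind after $N-1$ calls.

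**Wide matrices.** Let $n$ be the largest power of two with $C_1n^2\ell^7\le r\kappa$. If $K$ is large, then $n$ exceeds the required absolute constant, $r\le n\le\kappa$, and $n\ge c\sqrt{r\kappa}/\log^{7/2}\kappa$.

Put $B=20Ln^{10}$. The assumption on $d$ leaves room for $n-1$ disjoint groups of $B$ columns. In each phase, independently choose $v_j$ to be a uniformly random coordinate vector from group $j$. Order the resulting $N$ labels by phase and then by $j$.

For the label in phase $k$ and position $t$, take the event that $X^{(k)}$ is $t$-blind for $V_k$. Given the earlier labels, $X^{(k)}$ is fixed. If $\|X^{(k)}\|_F^2\le5n$, then at most $5n^9$ of its entries have magnitude at least $n^{-4}$. The event therefore fails with probability at most $5n^9/B\le1/(4N)$. Lemmas 5.3(c) and 5.5(b) supply the locality hypothesis of Lemma 4.1, and that lemma with $T=N-1$ proves the lower bound. The upper bound is in Appendix A.

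**Square matrices.** Let $n$ be the largest power of two not exceeding $r/2$. Then $r\le4n$ and $C_1n^2\ell^7/r\le\kappa$. Assign $n-1$ consecutive points of the algorithm to each phase, counting its output as the last point.

When the $j$-th point of phase $k$ arrives, choose a unit vector $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ such that $\langle E_j,X^{(k)}\rangle=0$ for the first $j$ points $X$ of this phase. These are $2j-1<d$ linear conditions. Answer using the function of Lemma 5.5(b) with $t=j$, or using $F_{V,j}$ in the single-phase case.

Once all vectors are chosen, the $j$-th point of each phase is $j$-blind. All answers are therefore those of the final objective, and the output is blind in the last phase. ∎

## 6 Conclusion and Future Work

Over all norms, the matched problem has complexity $\Theta(\kappa^{1/(q-1)}\log(\Delta_0/\epsilon))$, with or without randomization. The Euclidean accelerated rates therefore depend on geometry that the condition number does not capture. At first order, the spectral norm already exhibits almost the entire loss.

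Three questions remain. We do not know the complexity for $\ell_\infty^d$ itself, where $\kappa\ge d$ leaves too few coordinates for our hiding argument. We have not extended Theorem 1.3 to higher orders of smoothness. We also do not know whether its logarithmic losses are necessary.

## AI Statement

This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

## Appendix A. Upper Bounds

**Arbitrary norms.** Let $T_x$ be the Taylor polynomial of $F$ of order $p$ at $x$. Taylor's formula gives $|F(y)-T_x(y)|\le H\|y-x\|^q$. Let $x^+$ minimize $T_x(y)+H\|y-x\|^q$. Then $F(x^+)\le F(y)+2H\|y-x\|^q$ for every $y$.

Let $\Delta$ be the gap at $x$, so that $\|x-x^*\|^q\le q\Delta/\sigma$. Taking $y=x+\alpha(x^*-x)$ with $\alpha=(4q\kappa)^{-1/(q-1)}$ gives

$$
F(x^+)-\min F\le(1-\alpha+2q\kappa\alpha^q)\Delta=(1-\alpha/2)\Delta .
$$

This proves Theorem 1.1(b).

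**Nearly Euclidean norms.** For $q=2$ and a $\beta$-Euclidean norm, the condition number in the associated Hilbert norm is at most $\beta^2\kappa$. Nesterov's method [Nes18, Sec. 2.2] then uses $O(\beta\sqrt\kappa\log(\Delta_0/\epsilon))$ gradients. This completes Corollary 1.2. By (5.1), it also gives the upper bound in Theorem 1.3, with $\beta=\sqrt r$.

**The range of $\kappa$.** In Theorem 1.3, let $r\le d$ and take a point where the Hessian exists. Its quadratic form is at least $\sigma$ on each of the $r$ diagonal matrix units, and at most $H$ on each signed sum of them. Averaging over the signs gives $r\sigma\le H$.

## Appendix B. Proof of Lemma 4.4

Each $\chi_i$ is a smooth function of $S_i/P$ that vanishes when $S_i/P\le2\delta_0$. This proves (b). It also shows that $F_\omega$ is both $C^2$ and $C^p$. When treating one link, we omit its index.

**Uniform convexity.** By Cauchy–Schwarz, each $Y\in\{U,S,P\}$ satisfies $\dot Y^2\le2Y\ddot Y$. Also $U\le2^{q-1}S$, $S\le P$ and $\ddot S\le\ddot P$. Where $S>0$, the function $\Lambda=\ln S-\ln P$ therefore has $\dot\Lambda^2+|\ddot\Lambda|\le C\ddot P/S$. Since $\Theta$ is nonnegative with bounded second derivative, $(\Theta')^2\le C\Theta$. Hence

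$$
|\dot\chi|\le C\eta\sqrt{\chi\ddot P/S},\qquad|\ddot\chi|\le C\eta\ddot P/S .
$$

Using $|Q|\le2^qwS$, we obtain

$$
|\ddot\chi Q|+2|\dot\chi\dot Q|
\le C\eta w\Big(\ddot P+\sqrt{\chi\ddot U\ddot P}\Big)
\le\frac w2\chi\ddot U+C\eta w\ddot P .
$$

This is trivial where $S=0$. Choose $\eta=c\gamma/(Nw)$, with $c$ so small that the last terms sum over all links to at most $\gamma\ddot P/2$. Since $\ddot P\ge\ddot O+\frac12\sum_i\ddot S_i$ and $\gamma\le1/2$,

$$
\ddot F_\omega\ge\frac\gamma2\ddot P+\frac12\ddot O+\frac14\sum_i\Big(w\chi_i\ddot U_i+(1-\chi_i)\ddot S_i\Big). \tag{B.1}
$$

For scalars $a,h$, the set $\{t:|a+th|<|h|/8\}$ has measure at most $1/4$. Thus

$$
\int_I|a+th|^{q-2}h^2\,dt\ge c|h|^q\qquad\text{whenever }I\subseteq[0,1]\text{ has measure at least }1/2 .
$$

On the segment from $x$ to $x+h$, each link has either $\chi_i\ge1/2$ or $\chi_i\le1/2$ on such a set. Integrating (B.1) and applying Lemma 4.2 gives

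$$
\langle\nabla F_\omega(x+h)-\nabla F_\omega(x),h\rangle\ge c\,\mathcal E_\omega(h)\ge c\|h\|^q .
$$

**Hölder smoothness.** We first measure all derivatives with respect to $\ell_q$. For $Y\in\{U,S,P\}$, Hölder's inequality gives $\|\nabla^kY\|\le CY^{1-k/q}$ for $k\le p$, and shows that $\nabla^pY$ is $\nu$-Hölder with constant $C$. We claim that for each link and all $x,y$ there is a number $\bar\chi\in[0,1]$ such that

$$
\big\|\nabla^p[(\chi-\bar\chi)Q](x)-\nabla^p[(\chi-\bar\chi)Q](y)\big\|\le C\eta w\|x-y\|_q^\nu. \tag{B.2}
$$

Put $s=S^{1/q}$. The functions $s$ and $P^{1/q}\ge s$ are $1$-Lipschitz. Fix $x'$ with $s'=s(x')>0$. On the ball $\|u\|_q\le1/2$, the functions

$$
u\mapsto S(x'+s'u)/S(x'),\qquad u\mapsto P(x'+s'u)/P(x')
$$

take values in $[2^{-q},2^q]$ and have $C^{p,\nu}$ norm at most $C$. This norm bounds the function, its derivatives through order $p$, and the Hölder constant of the last one. By the chain rule, $\chi(x'+s'u)-\chi(x')$ has norm at most $C\eta$. Also $Q(x'+s'u)/(s')^q$ has norm at most $Cw$.

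The product rule and rescaling now give the following *local estimate*. On the ball of radius $s'/2$ about $x'$, the tensor $\nabla^p[(\chi-\chi(x'))Q]$ has norm at most $C\eta w(s')^\nu$ and Hölder constant at most $C\eta w$. None of these constants depends on the dimension.

To prove (B.2), assume $s(y)\le s(x)$, and put $\bar\chi=\chi(x)$ and $\rho=\|x-y\|_q$. The claim is trivial if $s(x)=0$, and it is the local estimate if $\rho\le s(x)/2$. Otherwise the tensor at $x$ has norm at most $C\eta w\rho^\nu$, and the tensor at $y$ equals

$$
\nabla^p[(\chi-\chi(y))Q](y)+(\chi(y)-\chi(x))\nabla^pQ(y).
$$

Both terms vanish if $s(y)=0$. If $s(y)>0$, the first is covered by the local estimate. For the second, use $\|\nabla^pQ(y)\|\le Cw\,s(y)^\nu$ and

$$
|\chi(y)-\chi(x)|\le C\eta\ln(1+\rho/s(y))\le C\eta(\rho/s(y))^\nu .
$$

This proves (B.2).

Now return to the norm (4.1), and replace every $\chi_i$ in (4.2) by the constant $\bar\chi_i$. For all $h$ we have $\|h\|_q^q\le\gamma^{-1}\|h\|^q$ and $\sum_iU_i(h)\le\|h\|^q$. By Hölder's inequality, the $p$-th derivative of the resulting function has Hölder constant at most $C(\gamma^{-1}+w)\le Cw$. For the pair $x,y$, the errors (B.2) add at most $CN\eta w/\gamma\le C$ to this constant. Part (a) follows.

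**Gaps.** Put $Y=\|x-\bar x\|_q^q$ and $Y_0=2^{-q}me^{-qN/m}$. Then $P(x)\le2^q(N+1+Y)$. Since $\chi_i<1$ forces $S_i<\delta P$, we have $|F_\omega-G_\omega|\le2^qNw\delta P$. We can therefore choose $\delta$, independently of $B$, so small that

$$
|F_\omega-G_\omega|\le\frac{c_1\gamma}4(Y+Y_0)\ \text{ everywhere},\qquad
2^q(2N+1)\delta\le\big(e^{-N/m}/2\big)^q .
$$

Lemma 4.3 then gives $\min F_\omega\ge-b-c_1\gamma Y_0/4\ge-Cm/M$, while $F_\omega(0)=0$.

Suppose the last $m$ vertices are light at $x$. If $Y<Y_0$, then $Y\le N$, and each of these vertices has $|z_j|\le e^{-N/m}/2\le\bar z_j/2$. This gives $Y\ge Y_0$, a contradiction. Hence $Y\ge Y_0$, and

$$
F_\omega(x)-F_\omega(\bar x)\ge c_1\gamma Y-\frac{c_1\gamma}4(Y+2Y_0)\ge\frac{c_1\gamma}4Y_0 .
$$

This proves (c). ∎

## Appendix C. Proofs of Lemmas 5.1 and 5.2

On $[0,1]$ we have $0\le\psi'\le1$ and $\psi''(t)\ge1/(2\ell(t+n^{-2}))$. Summing (5.2) over $e$ gives $\sum_a|a|\pi_a\le n$. Since $\sum_a|a|\le n^3$, it follows that $\sum_a|a|(\pi_a+n^{-2})\le2n$. By Cauchy–Schwarz, the second derivative of $R$ in a direction $(d\mu,d\pi)$ is at least

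$$
\mathcal N^2:=\frac{\|d\bar\mu\|_2^2}{n}+\frac{\|d\mu\|_1^2}{4n\ell}+\frac{\|d\pi\|_1^2}{4n\ell^2}, \tag{C.1}
$$

where the first two norms use the indices $1,\dots,n$.

Write $\mathcal V(z;\mu,\pi)$ for the expression maximized in (5.3). It is convex in $z$, and by (C.1) it has a unique maximizer. Thus $\Phi$ is convex, and Danskin's theorem gives $\nabla\Phi(z)=\nabla_z\mathcal V$ at that maximizer.

Say that $(i,j)\in\mathcal D$ *straddles* $u$ if $i<u<j$. At most $\ell$ pairs straddle a given $u$.

**Size.** The choice $\mu_0=1$, $\pi=0$ shows $\Phi\ge0$. Since $\lambda_{|a|}\ge1$ and $80\ell z(a)-1\le1600\ell^2z(a)^2$,

$$
\Phi(z)\le\max_uJ_u(z)+1600\ell^2\max_\pi\sum_a\pi_az(a)^2 .
$$

Each index occurs in at most $2(\ell+1)$ nonzero terms of $J_u$. By (5.2), the arcs with a given endpoint have total weight at most $2$. This gives $\Phi(z)\le C\ell^2\|z\|_2^2$. For $z=s\mathbf 1$, only terms involving $0$ or $n$ are nonzero, which gives the second bound in (a).

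**Curvature.** Let $(\mu,\pi)$ be the maximizer at $z$, and let $u$ be the smallest cut with $\mu_u>0$. Put $\zeta=\max_{j\ge u}|z_j|$. We claim

$$
\sum_{(i,j)\in\mathcal D,\ i\ge u}g(z_j-z_i)+78\ell\zeta\le9. \tag{C.2}
$$

This is trivial if $\zeta=0$. Otherwise some arc $a$ joining an index $j\ge u$ to $n$ has $z(a)=\zeta$. Move a small mass from cut $u$ to cut $n$, and add the same mass to $\pi_a$. The constraints (5.2) remain valid, and $R$ increases at rate at most $4+1+3+1=9$. Optimality gives $J_n(z)-J_u(z)+80\ell\zeta\le9$. As $g$ is $1$-Lipschitz, each straddling pair contributes at least $-2\zeta$ to $J_n-J_u$. This proves (C.2), and hence $\zeta\le1/8$.

We have $D_\Phi(\cdot,z)\ge\sum_{u'}\mu_{u'}D_{J_{u'}}(\cdot,z)$. Every $J_{u'}$ with $\mu_{u'}>0$ contains all terms $g(z_j-z_i)$ with $j\le u$, and its other terms are convex. Part (c) follows.

**Smoothness.** Let $(\mu,\pi)$ and $(\mu',\pi')$ be the maximizers at $z$ and $z'$, with smallest cuts $u$ and $u'$. By symmetry assume $u\le u'$. Let $\mathcal N$ be given by (C.1) for their difference, and put

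$$
\rho=\|z-z'\|_\infty,\qquad\Xi=\mathcal V(\cdot;\mu,\pi)-\mathcal V(\cdot;\mu',\pi').
$$

We use the identity

$$
\sum_v\mu_vJ_v(z)=\sum_{(i,j)\in\mathcal D}\bar\mu_j\,g(z_j-z_i)+\sum_{v\ge1}\mu_v\sum_{(i,j)\text{ straddles }v}g(z_v-z_i).
$$

For $j\le u$ we have $\bar\mu_j=\bar\mu'_j=1$. Therefore

$$
\|\nabla\Xi(z)\|_1\le2\sum_{(i,j)\in\mathcal D,\ j>u}|d\bar\mu_j|\,|g'(z_j-z_i)|+2\ell\|d\mu\|_1+160\ell\|d\pi\|_1 .
$$

Since $(g')^2\le\min\{2g,1\}$, inequality (C.2) bounds the sum of $(g')^2$ over these pairs by $18+\ell$. Each $j$ is the right endpoint of at most $\ell+1$ pairs. Cauchy–Schwarz and (C.1) now give

$$
\|\nabla\Xi(z)\|_1\le C\ell^2\sqrt n\,\mathcal N .
$$

For fixed weights, $\nabla_z\mathcal V$ is $8n$-Lipschitz from $\ell_\infty$ to $\ell_1$. Adding the strong concavity inequalities at the two maximizers yields

$$
\mathcal N^2\le\Xi(z)-\Xi(z')\le C\ell^2\sqrt n\,\mathcal N\rho+8n\rho^2 .
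$$

Hence $\mathcal N\le C\ell^2\sqrt n\,\rho$, and

$$
\|\nabla\Phi(z)-\nabla\Phi(z')\|_1\le\|\nabla\Xi(z)\|_1+8n\rho\le Cn\ell^4\rho .
$$

This proves (b).

**Chain property.** Suppose $|z_j|\le n^{-3}$ for all $j\ge t$. Truncate the maximizer by moving each cut $u$ to $u\wedge t$ and each arc $(i,j)$ to $(i\wedge t,j\wedge t)$, deleting arcs whose endpoints merge. The result satisfies (5.2).

For $u>t$ we have $|J_u-J_t|\le4n^{-2}$. The first sum in $R$ falls by at least $(3-1)\bar\mu_{t+1}/n$. The cut terms of $\mathcal V$ therefore gain at least $(2/n-4/n^2)\bar\mu_{t+1}$.

Each altered arc loses at most $160\ell n^{-3}$ in reward per unit weight. If it is deleted, $R$ falls by at least $1$ per unit weight. If its length drops from $k$ to $k'\ge1$, then $R$ falls per unit weight by at least

$$
\lambda_k-\lambda_{k'}-\frac1{\ell k'}\ge\frac1{\ell n}.
$$

So the arc terms of $\mathcal V$ do not decrease.

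Optimality forces $\bar\mu_{t+1}=0$. On that face of the feasible set, $\mathcal V$ involves only $z_1,\dots,z_t$. This completes the proof of Lemma 5.1. ∎

**Proof of Lemma 5.2.** The upper bound holds because the penalty is nonnegative. The lower bound follows by taking $\xi$ to be a vertex of the simplex. As in (C.1), the penalty is strongly convex in $\ell_1$ with modulus $1/(32n\ell)$, so $\nabla\Gamma$ is $32n\ell$-Lipschitz.

If $|z_j|\le n^{-3}$ for all $j\ge t$, moving mass from any $j>t$ to $t$ gains at least $1/(8n)-2n^{-3}>0$ per unit. The maximizer is then supported on $[t]$, so $\Gamma$ is a chain. ∎

## References

- [AO26] J. M. Aguirre and D. M. Ostrovskii. Entropy-smooth convex optimization cannot be accelerated. arXiv:2607.27476, 2026.
- [Aza13] D. Azagra. Global and fine approximation of convex functions. *Proc. London Math. Soc.*, 2013.
- [Bai26] C. S. Bai. Tight lower bounds under matched high-order Hölder smoothness and uniform convexity. arXiv:2611.05527, 2026.
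- [BB25] C. S. Bai and B. Bullins. Tight lower bounds under asymmetric high-order Hölder smoothness and uniform convexity. *ICLR*, 2025.
- [BN24] J. Bernstein and L. Newhouse. Old optimizer, new norm: an anthology. arXiv:2409.20325, 2024.
- [CCC15] D. Carlson, V. Cevher, and L. Carin. Stochastic spectral descent for restricted Boltzmann machines. *AISTATS*, 2015.
- [CDHS20] Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford. Lower bounds for finding stationary points I. *Math. Program.*, 2020.
- [CGM24] J. P. Contreras, C. Guzmán, and D. Martínez-Rubio. Non-Euclidean high-order smooth convex optimization. arXiv:2411.08987, 2024.
- [DG24] J. Diakonikolas and C. Guzmán. Complementary composite minimization, small gradients in general norms, and applications. *Math. Program.*, 2024.
- [DN21] N. Doikov and Yu. Nesterov. Minimizing uniformly convex functions by cubic regularization of Newton method. *J. Optim. Theory Appl.*, 2021.
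- [DTdB22] R.-A. Dragomir, A. B. Taylor, A. d'Aspremont, and J. Bolte. Optimal complexity and certification of Bregman first-order methods. *Math. Program.*, 2022.
- [GN15] C. Guzmán and A. Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. *J. Complexity*, 2015.
- [Jam74] R. C. James. A separable somewhat reflexive Banach space with nonseparable dual. *Bull. Amer. Math. Soc.*, 1974.
- [JN14] A. Juditsky and Yu. Nesterov. Deterministic and stochastic primal-dual subgradient algorithms for uniformly convex minimization. *Stochastic Systems*, 2014.
- [Łoc11] R. M. Łochowski. Truncated variation, upward truncated variation and downward truncated variation of Brownian motion with drift. *Stochastic Process. Appl.*, 2011.
- [Nes83] Yu. Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. *Soviet Math. Dokl.*, 1983.
- [Nes05] Yu. Nesterov. Smooth minimization of non-smooth functions. *Math. Program.*, 2005.
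- [Nes18] Yu. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
- [NN85] A. Nemirovskii and Yu. Nesterov. Optimal methods of smooth convex minimization. *USSR Comput. Math. Math. Phys.*, 1985.
- [NY83] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
- [SJM21] C. Song, Y. Jiang, and Y. Ma. Unified acceleration of high-order algorithms under general Hölder continuity. *SIAM J. Optim.*, 2021.
- [WS16] B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. *NeurIPS*, 2016.
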